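\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Optimal prediction rates in single and multiple index functional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hall and M\"uller showed that the functional single index model with an unknown link permits prediction at a polynomial rate, and left open what the best rate is. We determine the minimax rate up to constant factors, for all degrees of smoothness of the link and the index and for all orders of moment of the predictor. The result extends to multiple index models. One estimator, which has no tuning parameters, attains the rate in every case. It requires no assumption on the density of the index, and only a bounded conditional variance of the errors. We also sharpen the theory for the original kernel estimator. For Gaussian predictors, a Lipschitz link and a sufficiently smooth index, it attains every exponent below $2/3$, where the earlier bound was $1/4$, and no estimator can exceed $2/3$.
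\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G08; secondary 62C20, 62R10.

\noindent\emph{Key words and phrases.} Adaptation, aggregation, functional data analysis, minimax rate, prediction, single index model.

\section{Introduction}\label{sec1}

An index model for functional data assumes that the response depends on a random curve only through a few linear projections, and leaves the form of that dependence unspecified. Chen, Hall and M\"uller \cite{CHM} proved that one such projection is enough structure to give a polynomial rate of prediction. Their Theorem 3.1 states that a kernel estimator has average squared error $O_p(n^{-c})$ for some $c>0$, provided that the Fourier coefficients of the index function decay sufficiently fast and the projections have well-behaved densities. They report that any $c<1/4$ is attainable for Gaussian predictors and a Lipschitz link, and they leave the question of optimality open.

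Other work on the functional model includes cross-validatory selection of the index \cite{AFKV}. The sharpest later results that we know of concern recovery of the index. Huang and Wang \cite{HW} obtain minimax rates for the slope function, together with rates for the link. The method of \cite{BMS} estimates the direction when the predictor is Gaussian and the link has nonzero average derivative, and \cite{CTH} treats the optimality of functional sliced inverse regression. For vector predictors of fixed dimension, the optimal prediction rate is the univariate one \cite{GL}. Sparse indices are treated in \cite{AB}, and a dimension-free rate for monotone Lipschitz links is given in \cite{KKKS}. To our knowledge, the optimal prediction rate in the setting of \cite{CHM} has not been determined.

We find that rate. Suppose that the link is H\"older continuous of order $a\le1$, that $E\|X\|^\eta$ is bounded, and that the sum of squares of the Fourier coefficients of the index beyond the $r$th is $O(r^{-B})$. These are the smoothness and moment assumptions of \cite{CHM}, except that we allow any $B\ge0$. Then the minimax rate is $n^{-c^*}$, where
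\begin{equation}\label{cstar}
\frac1{c^*}=1+\frac{1}{\min(2a,\eta)}\max\Bigl(1,\frac2{1+B}\Bigr).
\end{equation}
The only exception is the case $\eta=2a$, $B\ge1$, where $n$ must be replaced by $n/\log n$. In particular, the rate is polynomial even if the index is merely square-integrable. Our main theorem also covers smoother links, smoother predictors and multiple indices, and its upper bound is attained without knowledge of any of these features. In addition, we give explicit exponents for the kernel estimator of \cite{CHM}, and show that after two modifications it attains every $c<c^*$.

Several ingredients are borrowed. Our optimal estimator is a progressive mixture \cite{Cat04,Aud}, with polynomial weight updates in the spirit of \cite{CMS} and a quadratic taken from \cite{Cat12}. Mixtures were applied to vector index models in \cite{GL,AB}. The use of shifted Gaussian measures to obtain dimension-free bounds comes from \cite{LST,KN}. The role of $\min(a,1)$ in compositions is familiar from \cite{MUV,SH}, and the condition $\eta>2a$ appears in finite-dimensional regression with unbounded design \cite{KKW}.

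The models and estimators are defined in Section~\ref{sec2}. Section~\ref{sec3} contains the assumptions and the theorems, and all proofs are in the Appendix.

\section{Model and methodology}\label{sec2}

\subsection{Model}\label{sec2.1}

Let $\mathcal I$ be a compact interval, and write $\ip\beta x=\int_{\mathcal I}\beta x$ and $\|\cdot\|$ for the inner product and norm of $L_2(\mathcal I)$. We fix an orthonormal basis $\psi_1,\psi_2,\dots$ of this space. The data $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent copies of $(X,Y)$, where $X$ takes values in $L_2(\mathcal I)$ and
\begin{equation}\label{model}
Y=g(X)+\ep,\qquad E(\ep\mid X)=0.
\end{equation}
In the single index model,
\begin{equation}\label{single}
g(x)=g_1(\ip\beta x),\qquad \|\beta\|=1,
\end{equation}
with both the link $g_1$ and the index function $\beta$ unknown.

Put $\|f\|_P^2=Ef(X)^2$. The \emph{prediction risk} of an estimator $\hat g$ is $E\|\hat g-g\|_P^2$. The \emph{in-sample risk} of fitted values $\hat g_1^{\rm fit},\dots,\hat g_n^{\rm fit}$, which may be arbitrary statistics, is
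\begin{equation}\label{insample}
E\Bigl[\frac1n\sum_{j=1}^n\{\hat g_j^{\rm fit}-g(X_j)\}^2\Bigr].
\end{equation}
The loss inside this expectation is the one used in \cite{CHM}. If $\hat g_j^{\rm fit}$ is the value at $X_j$ of an estimator computed without the $j$th pair, then \eqref{insample} equals the prediction risk of that estimator at sample size $n-1$. Hence an upper bound on prediction risk and a lower bound on in-sample risk each apply to both criteria.

\subsection{Kernel methodology}\label{sec2.2}

Let $K$ be a kernel, $h$ a bandwidth, $\tau$ an increasing function and $\cS$ a finite-dimensional subspace of $L_2(\mathcal I)$. For a trial value of $\beta$, put $Z_j=\tau(\ip\beta{X_j})$ and $K_{ij}=K\{(Z_i-Z_j)/h\}$. With the convention $0/0=0$, define
\[
\bar Y_j(\beta)=\frac{\sum_{i\ne j}K_{ij}Y_i}{\sum_{i\ne j}K_{ij}},\qquad
S(\beta)=\sum_{j=1}^n\{Y_j-\bar Y_j(\beta)\}^2 .
\]
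Let $\hat\beta$ be a measurably chosen unit vector in $\cS$ at which $S$ is within 1 of its infimum over such vectors. The fitted values are $\hat g(X_j)=\sum_iK_{ij}Y_i/\sum_iK_{ij}$, computed at $\beta=\hat\beta$. We consider two versions.

The \emph{original estimator} has $\tau(u)=u$ and $\cS=\mathrm{span}(\psi_1,\dots,\psi_r)$. It is the local-constant estimator of \cite{CHM}, without their restriction of the search to indices that satisfy density conditions.

The \emph{modified estimator} has $\tau=\arcsinh$ and $\cS=\mathrm{span}(\psi_1,\dots,\psi_r,\hat\phi_1,\dots,\hat\phi_r)$. Here $\hat\phi_1,\dots,\hat\phi_r$ are the leading eigenfunctions of
\begin{equation}\label{Gamma}
\hat\Gamma=\frac1n\sum_{j:\,X_j\ne0}\|X_j\|^{s-2}\,X_j\otimes X_j ,
\end{equation}
and $s\in(0,2]$ is given in \eqref{skappa} below. The transformation widens the smoothing window in the tails. The added eigenfunctions capture the part of $\beta$ that the fixed basis misses and that matters most for prediction.

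\subsection{Multiple index models}\label{sec2.3}

Our general model is
\begin{equation}\label{multi}
g(x)=\sum_{l=1}^q g_l\bigl(\ip{\beta_{l1}}x,\dots,\ip{\beta_{lp}}x\bigr),\qquad \|\beta_{lj}\|=1.
\end{equation}
The cases $q=1$ and $p=1$ are, respectively, the multivariate-link model and the additive model of \cite{CHM}. Since we estimate only $g$, the representation need not be unique.

For $a>0$, let $m=\lceil a\rceil$. We write $\cH_p(a,L)$ for the class of functions on $\R^p$ whose partial derivatives of orders $0,\dots,m-1$ are bounded by $L$, and whose derivatives of order $m-1$ are H\"older continuous with exponent $a-m+1$ and constant $L$.

\subsection{Estimation by aggregation}\label{sec2.4}

The estimator that attains the exact rate is built from a mixing rule and a prior distribution.

\emph{The mixing rule.} Let $\{f_\vartheta\}$ be a jointly measurable family of functionals with values in $[-V,V]$, and let $\Pi$ be a probability measure for $\vartheta$. Put $\chi(z)=1+z+z^2/2$ and $w_0\equiv1$. For $i=1,2,\dots$, define recursively
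\begin{equation}\label{rule}
\begin{gathered}
\Pi_{i-1}(d\vartheta)\propto w_{i-1}(\vartheta)\,\Pi(d\vartheta),\qquad
u_{i-1}(x)=\int f_\vartheta(x)\,\Pi_{i-1}(d\vartheta),\\
v_i(\vartheta)=f_\vartheta(X_i)-u_{i-1}(X_i),\qquad
\Delta_i(\vartheta)=2v_i(\vartheta)\{Y_i-u_{i-1}(X_i)\}-\tfrac12v_i(\vartheta)^2,\\
w_i(\vartheta)=w_{i-1}(\vartheta)\,\chi\{\Delta_i(\vartheta)/(16V^2)\}.
\end{gathered}
\end{equation}
For a sample of size $n$, the rule returns $\bar u=(n+1)^{-1}\sum_{i=0}^nu_i$.

\emph{Prior for an index.} Let $\varpi$ be the distribution on the positive integers with $\varpi(i)=1/\{i(i+1)\}$. Draw $r$ and $\nu$ independently from $\varpi$, and draw independent standard normal variables $z_1,z_2,\dots$. Put
\begin{equation}\label{ell}
\ell(x)=\nu^{-1/2}\sum_{k\ge1}d_k^{1/2}z_k\ip{\psi_k}x,\qquad
d_k=\begin{cases}\exp\{(r/k)^{1/2}\},&k\le r,\\ 1,&k>r.\end{cases}
\end{equation}
For each $x$ the series converges almost surely, and we put $\ell(x)=0$ where it does not. The variances of the coefficients do not tend to zero, so $\ell$ is not the inner product with a square-integrable function. This feature is what produces the term $1+B$, instead of $B$, in \eqref{cstar}.

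\emph{Prior for a link on $\R^p$.} Let $G_k=[-2^k,2^k]^p$ for $k\ge0$, and $G_{-1}=\emptyset$. For positive integers $m,\Lambda,i$, fix a smallest $(1/i)$-net $\mathcal N_k(m,\Lambda,i)$ of $\cH_p(m,\Lambda)$ in the supremum norm on $G_k$. Draw $J$ from $\varpi$. Independently for each $k=0,\dots,J-1$, draw $m,\Lambda,i$ independently from $\varpi$, and then draw an element uniformly from $\mathcal N_k(m,\Lambda,i)$. The link equals this element on $G_k\setminus G_{k-1}$, and vanishes outside $G_{J-1}$.

\emph{The estimator.} Draw $p$ and $q$ independently from $\varpi$. Then draw $q$ links $f_l$ and $pq$ forms $\ell_{lj}$, all independently. Let $f_\vartheta(x)$ be $\sum_lf_l(\ell_{l1}(x),\dots,\ell_{lp}(x))$, truncated to $[-V,V]$. Write $\tilde g_V$ for the output of the mixing rule with this prior, applied to the first $\lfloor n/2\rfloor$ observations. Finally, put $V_n=\lceil\log n\rceil$. Our estimator $\tilde g$ is the output of the rule applied to the remaining observations, with $V=V_n$ and the uniform prior on $\tilde g_1,\dots,\tilde g_{V_n}$. It depends only on the data and the basis.

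\section{Optimal convergence rates}\label{sec3}

Fix integers $p,q\ge1$ and constants $a,\eta,\sigma,L,M,D>0$ and $A,B\ge0$. For the errors and the links we assume that
\begin{gather}
E(\ep^2\mid X)\le\sigma^2,\label{c1}\\
g_1,\dots,g_q\in\cH_p(a,L).\label{c2}
\end{gather}
Thus the errors may be heteroscedastic and heavy-tailed. For $p=1$ and $a\le1$, \eqref{c2} is the condition on the link in \cite{CHM}.

For the predictor we assume that there is an orthonormal basis $\phi_1,\phi_2,\dots$, unknown and possibly unrelated to the $\psi_k$, such that
\begin{equation}\label{c3}
E\Bigl(\sum_{k>r}\ip{\phi_k}X^2\Bigr)^{\eta/2}\le M(1+r)^{-A\eta/2}\qquad\text{for all }r\ge0.
\end{equation}
When $A=0$ this says only that $E\|X\|^\eta\le M$, which is the moment condition of \cite{CHM}. Positive values of $A$ describe smooth trajectories. For example, Minkowski's inequality shows that a centered Gaussian process with eigenvalues $O(k^{-\alpha})$, $\alpha>1$, satisfies \eqref{c3} with $A=\alpha-1$, for every $\eta$ and a suitable $M$.

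For each index function $\beta=\sum_kb_k\psi_k$ in \eqref{multi} we assume that
\begin{equation}\label{c4}
\sum_{k>r}b_k^2\le D(1+r)^{-B}\qquad\text{for all }r\ge1.
\end{equation}
This is condition (3.4) of \cite{CHM}, where $B$ has to be sufficiently large. When $B=0$ and $D\ge1$ it is no restriction.

Let $\cP$ be the class of distributions of $(X,Y)$ that satisfy \eqref{model}, \eqref{multi} and \eqref{c1}--\eqref{c4}. Define
\begin{equation}\label{skappa}
s=\min(2a,2,\eta),\qquad \kappa=\tfrac12\,s\,(1+A+B),
\end{equation}
and $\rho_n=\rho_{n1}+\rho_{n2}$, where
\begin{equation}\label{rate}
\rho_{n1}=\begin{cases}
n^{-2a/(2a+p)},&\eta>2a,\\
(n/\log n)^{-2a/(2a+p)},&\eta=2a,\\
n^{-\eta/(\eta+p)},&\eta<2a,
\end{cases}
\qquad\qquad \rho_{n2}=n^{-\kappa/(1+\kappa)}.
\end{equation}

\begin{theorem}\label{th1}
The minimax prediction risk and the minimax in-sample risk over $\cP$ are both of exact order $\rho_n$. More precisely, the following hold, with $C$ depending only on the constants that define $\cP$.

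\textup{(i)} For all $n\ge2$, the estimator of Section~\ref{sec2.4} satisfies $\sup_{\cP}E\|\tilde g-g\|_P^2\le C\rho_n$. More generally, let $g$ be any functional with $|g|\le L_0$, and assume \eqref{model}, \eqref{c1} and \eqref{c3}. Then for every $g^*$ of the form \eqref{multi} that satisfies \eqref{c2} and \eqref{c4},
\begin{equation}\label{oracle}
\bigl(E\|\tilde g-g\|_P^2\bigr)^{1/2}\le\|g^*-g\|_P+C\rho_n^{1/2},
\end{equation}
where $C$ now depends also on $L_0$.

\textup{(ii)} For all large $n$, any fitted values have in-sample risk at least $\rho_n/C$ under some distribution in $\cP$ for which $\ep$ is $N(0,\sigma^2)$ and independent of $X$.
\end{theorem}

The term $\rho_{n1}$ is the cost of estimating the links, and $\rho_{n2}$ is the cost of estimating the indices. The proof shows that each cost remains when the other component is known. Taking $p=q=1$, $a\le1$ and $A=0$ gives \eqref{cstar}. If $p=1$, $a\le1$ and $\eta>2a$, the univariate rate $n^{-2a/(2a+1)}$ holds exactly when $A+B\ge1$. For instance, with a Lipschitz link and an arbitrary index in $L_2(\mathcal I)$, the rate is $n^{-1/2}$ when only $E\|X\|^3$ is known to be bounded, and $n^{-2/3}$ when $X$ is Brownian motion. Inequality \eqref{oracle} shows that, when no index model is correct, $\tilde g$ competes with the best approximation of the form \eqref{multi}, simultaneously for all $p$ and $q$.

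The density conditions (3.5) and (3.6) of \cite{CHM} do not improve the rate. The first asks that $\ip\beta X$ have a uniformly bounded density $f$. For $p=1$, this holds in our lower bound constructions for all unit $\beta$ with $b_1\ge1/2$. The second asks for a polynomial bound on the probability that $f$ is small near $\ip\beta X$. It follows from \eqref{c3}, because $P\{f(\ip\beta X)\le y\}\le2Ry+MR^{-\eta}$ for all $R,y>0$.

The least favorable distribution of $X$ in Theorem~\ref{th1} may vary with $n$. For Gaussian predictors the same rate is optimal with the distribution of $X$ held fixed.

\begin{theorem}\label{th2}
Let $X$ be a fixed centered Gaussian process with eigenfunctions $\psi_k$ and eigenvalues $\theta_k\asymp k^{-\alpha}$, where $\alpha>1$. Over the models \eqref{model}, \eqref{single} that satisfy \eqref{c1}, \eqref{c2} and \eqref{c4}, both minimax risks are of exact order
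\[
n^{-2a/(2a+1)}+n^{-\kappa/(1+\kappa)},\qquad \kappa=\min(a,1)\,(\alpha+B),
\]
and $\tilde g$ attains this order.
\end{theorem}

For $a\ge1$ the second term has the form of the optimal prediction rate in the functional linear model; compare \cite{CY}. For $a<1$, a rough link makes the index harder to estimate.

We turn to the kernel estimators of Section~\ref{sec2.2}, for which we assume that
\begin{equation}\label{c5}
\begin{gathered}
K\text{ is nonnegative and Lipschitz, vanishes outside $[-1,1]$, and has }K(0)>0;\\
h\asymp n^{-c_1}\text{ and }r\asymp n^{c_2},\text{ where }0<c_1,c_2<1.
\end{gathered}
\end{equation}
The requirement $K(0)>0$ is not stated in \cite{CHM}, but it holds for the standard kernels.

\begin{theorem}\label{th3}
Assume \eqref{model}, \eqref{single}, \eqref{c2} with $a\le1$, \eqref{c4} and \eqref{c5}. Suppose that $E\|X\|^\eta<\infty$, and that $\ep$ is independent of $X$ and has all moments finite. Then
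\[
n^{-1}\sum_{j=1}^n\{\hat g(X_j)-g(X_j)\}^2=O_p(n^{-c})
\]
for every $c$ that satisfies
\begin{align*}
c&<\min\{2ac_1,\ (1-c_1)\eta/(1+\eta),\ sBc_2/2,\ 1-c_2\}&&\text{for the original estimator,}\\
c&<\min\{sc_1,\ 1-c_1,\ s(1+B)c_2/2,\ 1-c_2\}&&\text{for the modified estimator.}
\end{align*}
\end{theorem}

The original estimator therefore has a polynomial rate for every $B>0$ and all $c_1,c_2\in(0,1)$. If $X$ is Gaussian, $a=1$ and $B\ge2$, the choice $c_1=c_2=1/3$ gives every $c<2/3$. By Theorem~\ref{th2}, the value $2/3$ cannot be exceeded. For the modified estimator, the best choice of $c_1$ and $c_2$ gives every $c<c^*$, with $c^*$ as in \eqref{cstar}.

All three theorems concern fully observed trajectories. They are statistical results, and we do not claim that either type of estimator can be computed in polynomial time. We also do not analyze the recursive fitting scheme of \cite{CHM}, since $\tilde g$ fits all the components of \eqref{multi} jointly.

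\appendix
\section{Appendix: Proof of Theorem \ref{th1}}

Steps 1--4 prove part (i), and Steps 5--7 prove part (ii). Throughout the Appendix, $C$ denotes a constant that depends only on the fixed parameters and may change from line to line. We write $\KL$ for Kullback--Leibler divergence and $|\cdot|$ for the Euclidean norm.

\subsection*{Step 1. Risk of the mixing rule}

We show that if $E(Y^2\mid X)\le V^2$, then for every probability measure $Q$,
\begin{equation}\label{agg}
E\|\bar u-g\|_P^2\le\int\|f_\vartheta-g\|_P^2\,Q(d\vartheta)+\frac{16V^2\,\KL(Q,\Pi)}{n+1}.
\end{equation}
Adjoin an independent pair $(X_{n+1},Y_{n+1})$, and put $\lambda=1/(16V^2)$. Let $E_i$ denote expectation given $X_i$ and the first $i-1$ pairs. Abbreviate $u=u_{i-1}(X_i)$, $f=f_\vartheta(X_i)$, $\gamma=g(X_i)$ and $v=f-u$. Then
\[
E_i\Delta_i=2v(\gamma-u)-\tfrac12v^2=(u-\gamma)^2-(f-\gamma)^2+\tfrac12v^2 .
\]
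Also $\Delta_i=v(2Y_i-f/2-3u/2)$, so that $E_i\Delta_i^2\le16V^2v^2=v^2/\lambda$. Therefore
\[
E_i\chi(\lambda\Delta_i)\le1+2\lambda v(\gamma-u).
\]
Since $\int v\,d\Pi_{i-1}=0$, it follows that $\int w_i\,d\Pi$ is a positive supermartingale. By Jensen's inequality, $E\log\int w_{n+1}\,d\Pi\le0$.

Next, $\chi(z)\chi(-z)=1+z^4/4\ge1$, whence $\log\chi(z)\ge-\log\chi(-z)\ge z-z^2/2$. Consequently
\[
E_i\log\chi(\lambda\Delta_i)\ge\lambda\{(u-\gamma)^2-(f-\gamma)^2\}.
\]
Take expectations in the variational inequality $\int\log w_{n+1}\,dQ\le\log\int w_{n+1}\,d\Pi+\KL(Q,\Pi)$. This gives
\[
\lambda\sum_{i=0}^n\Bigl\{E\|u_i-g\|_P^2-\int\|f_\vartheta-g\|_P^2\,dQ\Bigr\}\le\KL(Q,\Pi),
\]
and \eqref{agg} follows by convexity.

\subsection*{Step 2. Approximation of an index}

Let $\beta$ be a unit vector satisfying \eqref{c4}, and let $r\ge1$. We construct a distribution $Q_\beta$ for $\ell$ whose divergence from the prior is at most $Cr$. Under $Q_\beta$, for each $x$,
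\begin{equation}\label{index}
\ell(x)\sim N\bigl(\ip\beta x,\varsigma^2(x)\bigr),\qquad\text{where}\quad\varsigma(x)\le\|x\|\quad\text{and}\quad E\,\varsigma(X)^s\le Cr^{-\kappa}.
\end{equation}

Note first that $\sum_k\log d_k\le2r$, and that $d_k^{-1}\le C_\gamma\min(1,k/r)^\gamma$ for each $\gamma>0$. Grouping the indices $k$ into dyadic blocks shows that, for any nonnegative numbers $y_k$,
\begin{equation}\label{dyadic}
\sum_k\frac{y_k}{d_k}\le C_\gamma\sum_{j\ge0:\,2^j\le r}\Bigl(\frac{2^{j+1}}r\Bigr)^\gamma\sum_{k\ge2^j}y_k .
\end{equation}
With $y_k=b_k^2$ and $\gamma=B+1$, condition \eqref{c4} gives
\begin{equation}\label{rkhs}
\sum_kb_k^2/d_k\le Cr^{-B}.
\end{equation}
Now take $y_k=\ip{\phi_k}X^2$ and $\gamma=A+1$. The function $y\mapsto y^{s/2}$ is subadditive and $s\le\eta$, so \eqref{c3} and Jensen's inequality give
\begin{equation}\label{pert}
E\Bigl(\sum_k\ip{\phi_k}X^2/d_k\Bigr)^{s/2}\le C\sum_{j\ge0:\,2^j\le r}(2^j/r)^{(A+1)s/2}\,2^{-jAs/2}\le Cr^{-As/2}.
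\end{equation}

Let $Q_\beta$ fix the two integers in \eqref{ell} at $r$ and $\nu=\lceil r^{1+B}\rceil$. This contributes $-\log\{\varpi(r)\varpi(\nu)\}\le Cr$ to the divergence. Define
\[
\Sigma_0=\nu^{-1}\sum_kd_k\,\psi_k\otimes\psi_k,\qquad \Sigma_1=\nu^{-1}\sum_kd_k^{-1}\phi_k\otimes\phi_k,
\]
and let $F$ be the span of $\beta,\psi_1,\dots,\psi_r,\phi_1,\dots,\phi_r$. Both operators leave $F$ invariant and equal $\nu^{-1}I$ on $F^\perp$. Given $r$ and $\nu$, the prior makes $\ell$ a centered Gaussian process with covariance $\ip x{\Sigma_0x'}$. Its restrictions to $F$ and $F^\perp$ are therefore independent.

Complete the definition of $Q_\beta$ by changing the law of the restriction to $F$ from $N(0,\Sigma_0|_F)$ to $N(\beta,\Sigma_1|_F)$. That is, multiply the prior by the ratio of these two finite-dimensional densities, evaluated at the values of $\ell$ on an orthonormal basis of $F$. Then $\ell(x)$ is normal with mean $\ip\beta x$ and variance $\varsigma^2(x)=\ip x{\Sigma_1x}$, and \eqref{index} follows from \eqref{pert}. With the trace and determinants taken on $F$, the change of measure has divergence
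\[
\tfrac12\bigl\{\ip\beta{\Sigma_0^{-1}\beta}+\operatorname{tr}(\Sigma_0^{-1}\Sigma_1-I)+\log\det(\nu\Sigma_0)-\log\det(\nu\Sigma_1)\bigr\}.
\]
The first term is at most $Cr$ by \eqref{rkhs}. The trace is nonpositive because $\Sigma_1\le\nu^{-1}I\le\Sigma_0$. Each of the last two terms equals $\sum_k\log d_k\le2r$. The total divergence is thus at most $Cr$.

\subsection*{Step 3. Approximation of a link}

Let $g_1\in\cH_p(a,L)$ and $0<\delta\le1/2$. We show that there is a link $f$, with prior probability at least $\exp\{-CH(\delta)\}$, such that
\begin{equation}\label{link}
|f(u)-g_1(u)|^2\le C\delta^2(1+|u|)^\eta\qquad\text{for all }u\in\R^p.
\end{equation}
Here $H(\delta)$ equals $\delta^{-p/a}$, $\delta^{-p/a}\log(1/\delta)$ or $\delta^{-2p/\eta}$ according as $\eta>2a$, $\eta=2a$ or $\eta<2a$. We use the Kolmogorov--Tikhomirov entropy bound \cite[Theorem 2.7.1]{VW}, in the form
\begin{equation}\label{KT}
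\log\#\mathcal N_k(m,\Lambda,i)\le C(m,p)\,2^{kp}(\Lambda i)^{p/m}.
\end{equation}

Put $m=\lceil a\rceil$ and $\delta_k=\delta2^{k\eta/2}$, and let $J$ be the least integer with $\delta_J\ge1$. Fix a smooth, compactly supported function with integral 1 whose moments of orders $1,\dots,m-1$ vanish. For $k<J$, convolve $g_1$ with this function at bandwidth $h_k=\delta_k^{1/a}$. By Taylor's formula, the result is uniformly within $C\delta_k$ of $g_1$. Its derivatives of order less than $m$ are bounded by $C$. Those of order $m$ are bounded by $Ch_k^{a-m}$, as is seen by placing one derivative on the kernel. The convolution therefore belongs to $\cH_p(m,\Lambda)$ with $\Lambda=\lceil Ch_k^{a-m}\rceil$.

Take $i=\lceil1/\delta_k\rceil$, so that $\Lambda i\le Ch_k^{-m}$. Some element of $\mathcal N_k(m,\Lambda,i)$ is within $C\delta_k$ of $g_1$ on $G_k$. Let $f$ be the link assembled from these elements. On $G_k\setminus G_{k-1}$ we have $|f-g_1|\le C\delta_k$; this holds also for $k\ge J$, where $f=0$ and $\delta_k\ge1$. Since $2^k\le2(1+|u|)$ on that set, \eqref{link} follows.

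The choice of $J$ and of the triples $(m,\Lambda,i)$ has prior probability at least $\exp\{-C\log^2(1/\delta)\}$. By \eqref{KT}, the logarithms of the cardinalities of the nets add up to at most
\[
C\sum_{k<J}2^{kp}\delta_k^{-p/a}=C\delta^{-p/a}\sum_{k<J}2^{kp\{1-\eta/(2a)\}}\le CH(\delta),
\]
because $2^J\asymp\delta^{-2/\eta}$. This proves the claim.

\subsection*{Step 4. Completion of the upper bound}

It suffices to prove \eqref{oracle}. Let $g_l$ and $\beta_{lj}$ be the components of $g^*$, and let $V$ be the least integer with $V^2\ge L_0^2+\sigma^2$. Take $r=\lceil n^{1/(1+\kappa)}\rceil$ and $\delta=\rho_{n1}^{1/2}/2$, so that $r^{-\kappa}+r/n\le C\rho_{n2}$ and $H(\delta)\le Cn\rho_{n1}$.

Let $Q$ fix $p$ and $q$, fix the links $f_l$ supplied by Step 3, and draw the $\ell_{lj}$ independently from the distributions $Q_{\beta_{lj}}$. Then $\KL(Q,\Pi)\le Cn\rho_n$. Put $U_l=(\ell_{lj}(X))_{j\le p}$ and $U_l^*=(\ip{\beta_{lj}}X)_{j\le p}$. By \eqref{c2} and the definition of $s$,
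\begin{equation}\label{modulus}
|g_l(u)-g_l(u')|^2\le C\min\{1,|u-u'|^{2\min(a,1)}\}\le C|u-u'|^s .
\end{equation}
Combining this with \eqref{link} and \eqref{index}, and averaging over both $X$ and $Q$, we obtain
\[
E\{f_l(U_l)-g_l(U_l^*)\}^2\le C\delta^2E(1+|U_l|)^\eta+CE|U_l-U_l^*|^s\le C(\delta^2+r^{-\kappa})\le C\rho_n .
\]
Truncation to $[-V,V]$ does not increase the distance to $g$. Hence, by Minkowski's inequality,
\[
\Bigl(\int\|f_\vartheta-g\|_P^2\,dQ\Bigr)^{1/2}\le\|g^*-g\|_P+C\rho_n^{1/2}.
\]
By \eqref{agg}, applied to the first half of the sample, $\tilde g_V$ satisfies \eqref{oracle}.

If $V_n\ge V$, condition on the first half and apply \eqref{agg} again, with $Q$ concentrated at $\tilde g_V$. The risk of $\tilde g$ exceeds that of $\tilde g_V$ by at most $32V_n^2(\log V_n)/n\le C\rho_n$. If $V_n<V$, then $n$ is bounded and the risk is at most $4V^2$. This proves (i).

\subsection*{Step 5. A lower bound for hypercubes}

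The following is a version of Assouad's argument for in-sample risk. Let $\ep$ be $N(0,\sigma^2)$ and independent of $X$. Suppose that $g_\omega=g_0+\sum_l\omega_lf_l$ on the support of $X$, where $\omega$ is a finite vector of signs and the $f_l$ have disjoint supports. We claim that if
\begin{equation}\label{cube}
|f_l|\le\sigma\quad\text{and}\quad n\|f_l\|_P^2\le\sigma^2\qquad\text{for all }l,
\end{equation}
then any fitted values have in-sample risk at least $\frac12\Phi(-\sqrt3)\sum_l\|f_l\|_P^2$ for some $\omega$. Here $\Phi$ is the standard normal distribution function.

Let $\omega$ be uniformly distributed, and condition on the $X_j$. The vectors $v_l=(f_l(X_j))_{j\le n}$ are orthogonal. Projecting onto them bounds the sum of squared errors below by $\sum_l|v_l|^2(\hat\omega_l-\omega_l)^2$, for certain statistics $\hat\omega_l$. Given the other signs, the two values of $\omega_l$ yield normal distributions with means $2|v_l|$ apart. The sign of $\hat\omega_l$ is therefore wrong with probability at least $\Phi(-|v_l|/\sigma)$. The average risk is thus at least
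\[
n^{-1}\sum_lE\{|v_l|^2\,\Phi(-|v_l|/\sigma)\}=\sum_lE\{f_l(X_1)^2\,\Phi(-|v_l|/\sigma)\}.
\]
By \eqref{cube} and Markov's inequality, $P(|v_l|^2\le3\sigma^2\mid X_1)\ge1/2$. The claim follows.

In the next two steps, $g_2=\dots=g_q=0$, any unused index equals $\psi_1$, and $\phi_k=\psi_k$. We let $t\in(0,1/2)$ be a sufficiently small constant, independent of $n$. Constants implicit in $\asymp$ may depend on $t$.

\subsection*{Step 6. The lower bound $\rho_{n1}$}

Fix linearly independent unit vectors $\beta_1=\psi_1,\beta_2,\dots,\beta_p$ in the span of $\psi_1,\dots,\psi_p$, close enough to $\psi_1$ to satisfy \eqref{c4}. Let $X$ lie in this span. It is then determined by $Z=(\ip{\beta_j}X)_{j\le p}$, and $\|X\|\le C|Z|$.

Take a finite set of integers $k\ge0$, weights $\pi_k$ with $\sum_k\pi_k2^{k\eta}=1$, and integers $N_k\ge2^k$. With probability $t\pi_k$ let $Z$ be uniform on $(2^k,2^{k+1}]^p$, and with the remaining probability let it be uniform on $[-t,0]^p$. Then $E\|X\|^\eta\le C(t+t^\eta)$. Since the sums in \eqref{c3} vanish for $r\ge p$, that condition holds for small $t$.

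Divide $(2^k,2^{k+1}]^p$ into $N_k^p$ cubes of side $h_k=2^k/N_k\le1$. On the cube with lower corner $u_0$, place the function $th_k^a\varphi\{(u-u_0)/h_k\}$, where $\varphi\ne0$ is smooth with compact support in $(0,1)^p$. For small $t$, every signed sum of these functions belongs to $\cH_p(a,L)$. Evaluated at $Z$, each has second moment $t^3\pi_kh_k^{2a}N_k^{-p}\int\varphi^2$. So for small $t$, Step 5 gives a lower bound of order $\sum_k\pi_kh_k^{2a}$, provided that
\begin{equation}\label{bumps}
n\,\pi_kh_k^{2a}N_k^{-p}\le1\qquad\text{for each }k.
\end{equation}

If $\eta>2a$, use only $k=0$, with $\pi_0=1$ and $N_0=\lceil n^{1/(2a+p)}\rceil$. If $\eta<2a$, use only the least $k$ with $2^{k(\eta+p)}\ge n$, with $\pi_k=2^{-k\eta}$ and $N_k=2^k$. If $\eta=2a$, use $k=0,\dots,J-1$, with
\[
J=\Bigl\lfloor\frac{\log_2n}{2(2a+p)}\Bigr\rfloor,\qquad \pi_k=\frac{2^{-k\eta}}J,\qquad N_k=\bigl\lceil(n/J)^{1/(2a+p)}\bigr\rceil .
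\]
For large $n$ we then have $1\le J\le n^{1/2}$, so $N_k\ge2^J$; also $\pi_kh_k^{2a}=N_k^{-2a}/J$. In all three cases \eqref{bumps} holds and $\sum_k\pi_kh_k^{2a}\asymp\rho_{n1}$.

\subsection*{Step 7. The lower bound $\rho_{n2}$}

Put $N=\lceil n^{1/(1+\kappa)}\rceil$ and $\delta=N^{-(1+A+B)/2}$, so that $\delta^s=N^{-\kappa}$. For $\omega\in\{-1,1\}^N$ and $0<w\le1$, define
\begin{equation}\label{family}
\beta_\omega=b_1\psi_1+tN^{-(1+B)/2}\sum_{l=1}^N\omega_l\psi_{N+l},\qquad g_1(u)=tw^a\sin(u/w),
\end{equation}
where $b_1=(1-t^2N^{-B})^{1/2}$. If $p>1$, the link ignores its other arguments. For small $t$, conditions \eqref{c2} and \eqref{c4} hold, whatever the values of $w$ and $N$. Choose
\[
(R,w,\pi)=\begin{cases}(1,\ \delta,\ t),&\text{if }s=2a,\\ (1,\ 1,\ t),&\text{if }s=2,\\ (1/\delta,\ 1,\ t\delta^\eta),&\text{if }s=\eta,\end{cases}
\]
using any applicable line when there is a tie. In each case,
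\begin{equation}\label{three}
\pi R^\eta=t,\qquad R\delta/w\le1,\qquad \pi w^{2a}(R\delta/w)^2=t\delta^s .
\end{equation}

Let $U$, $I$ and $\xi$ be independent, with $U$ uniform on $[0,t]$, $I$ uniform on $\{1,\dots,N\}$, and $\xi$ Bernoulli with mean $\pi$. Put
\[
X=U\psi_1+\xi RN^{-A/2}\psi_{N+I}.
\]
The left side of \eqref{c3} vanishes for $r\ge2N$. It is at most $tN^{-A\eta/2}$ for $1\le r<2N$, and at most $C(t+t^\eta)$ for $r=0$. Hence \eqref{c3} holds for small $t$.

We have $\ip{\beta_\omega}X=b_1U+tR\delta\,\xi\,\omega_I$. By the addition formula for the sine, $g_1(\ip{\beta_\omega}X)=g_0(X)+\sum_l\omega_lf_l(X)$, where $g_0$ does not depend on $\omega$ and
\[
f_l(X)=tw^a\sin(tR\delta/w)\cos(b_1U/w)\,\mathbf 1(\xi=1,\ I=l).
\]
The average of $\cos^2$ over any interval $[0,y]$ is at least $1/4$. By \eqref{three}, $\|f_l\|_P^2$ is therefore at most $t^5N^{-1-\kappa}$, and at least a constant multiple of this quantity. Thus \eqref{cube} holds for small $t$, and Step 5 gives a lower bound of order $N^{-\kappa}\asymp\rho_{n2}$.

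Steps 6 and 7 together prove (ii). The assertion about both minimax risks follows from the observation after \eqref{insample}. \qed

\section{Appendix: Proof of Theorem \ref{th2}}

The upper bound is Theorem~\ref{th1}(i), with $A=\alpha-1$ and $\eta>\max(2a,2)$. For the lower bound $n^{-2a/(2a+1)}$, repeat Step 6 with $\beta=\psi_1$ and $k=0$. The argument uses only that the density of $\ip{\psi_1}X$ is bounded above and below on $(1,2]$.

For the other term, take normal errors and the family \eqref{family}, with $N$ and $\delta$ as in Step 7. Put $w=\delta$ if $a\le1$ and $w=1$ if $a>1$, so that $w^{2a-2}\delta^2=N^{-\kappa}$. By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy}, for $N\ge8$ there is a set $\Omega$ of at least $2^{N/8}$ sign vectors, any two of which differ in at least $N/8$ places.

Write $\ip{\beta_\omega}X=b_1\ip{\psi_1}X+\zeta_\omega$. For distinct $\omega,\omega'\in\Omega$, the difference $\zeta_\omega-\zeta_{\omega'}$ is centered normal, with variance between $t^2\delta^2/C$ and $Ct^2\delta^2$. The squared difference of the two regression functions at $X$ is
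\[
G=4t^2w^{2a}\cos^2\Bigl\{\frac{b_1\ip{\psi_1}X}w+\frac{\zeta_\omega+\zeta_{\omega'}}{2w}\Bigr\}\sin^2\Bigl(\frac{\zeta_\omega-\zeta_{\omega'}}{2w}\Bigr).
\]
The variable $b_1\ip{\psi_1}X/w$ is independent of the $\zeta$'s and is normal with variance at least $\theta_1/2$. Given the $\zeta$'s, the squared cosine therefore has mean at least $(1-e^{-\theta_1})/2$. Since $\delta\le w$, the squared sine has mean of order $t^2\delta^2/w^2$. Also $G\le t^2w^{2a-2}(\zeta_\omega-\zeta_{\omega'})^2$. It follows that
\[
t^4N^{-\kappa}/C\le EG\le Ct^4N^{-\kappa},\qquad EG^2\le C(EG)^2,
\]
with $C$ independent of $t$.

Since $G\ge0$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ shows that the sample mean of $G$ is below $EG/2$ with probability at most $\exp\{-n(EG)^2/(8EG^2)\}\le e^{-n/C}$. There are at most $4^N$ pairs, and $N=o(n)$. Hence, with probability tending to 1, all pairs have empirical squared distance at least $t^4N^{-\kappa}/C$.

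The divergence between two of the sample distributions is $nEG/(2\sigma^2)\le Ct^4N$. For small $t$ this is at most $\frac14\log\#\Omega$. By Fano's inequality, every test among $\Omega$ then has average error probability at least $1/2$ for large $n$. Apply this to the test that selects the regression function empirically nearest to the fitted values. For some $\omega$, the in-sample loss exceeds a constant multiple of $N^{-\kappa}$ with probability at least $1/2-o(1)$. \qed

\section{Appendix: Proof of Theorem \ref{th3}}

Write $\beta^0$ for the true index. Fix $\delta>0$ and put $t=n^\delta$. Define
\[
\mu=E\{\ep\mathbf 1(|\ep|\le t)\},\qquad e_j=\ep_j\mathbf 1(|\ep_j|\le t)-\mu,\qquad \gamma_j=g(X_j)+\mu .
\]
The moment assumptions imply that $\mu=O(n^{-1})$. They also imply that, with probability tending to 1, $\max_j\|X_j\|\le n^{2/\eta}$ and $Y=\gamma+e$ as vectors in $\R^n$. We work on this event.

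\subsection*{Step 1. The smoothing matrix}

Choose $\iota,k_0>0$ such that $K\ge k_0$ on $[-\iota,\iota]$, and divide the line into cells of length $\iota h$. For a unit vector $\beta$, let $n_j$ be the number of the $Z_i$ in the cell that contains $Z_j$. Then $\sum_j1/n_j$ is the number of occupied cells. It is bounded, uniformly in $\beta$, by a quantity $N$ that depends only on the $X_j$. When $\tau$ is the identity we may take
\[
N=\frac{2R}{\iota h}+2+\#\{j:\|X_j\|>R\}=O_p\{n(nh)^{-\eta/(1+\eta)}\},\qquad R=(nh)^{1/(1+\eta)}.
\]
When $\tau=\arcsinh$ we may take $N=Ch^{-1}\log n$.

Put $T_j=\sum_{i\ne j}K_{ij}$, so that $T_j\ge k_0(n_j-1)$. Let $W=W(\beta)$ have zero diagonal and off-diagonal entries $W_{ji}=K_{ij}/\max(T_j,k_0)$. Then $W_{ji}\le C/n_j$, and the row sums are at most 1. The column sums are at most $C$, because only boundedly many cells lie within $h$ of $Z_i$ and each contributes at most $C$. The operator and Frobenius norms therefore satisfy
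\begin{equation}\label{norms}
\|W\|_{\rm op}\le C,\qquad \|W\|_{\rm F}^2\le C\sum_j1/n_j\le CN.
\end{equation}
Moreover, $K$ and $\tau$ are Lipschitz and the denominators are at least $k_0$, so $\|W(\beta)-W(\beta')\|_{\rm F}\le n^C\|\beta-\beta'\|$.

If $n_j\ge2$, then $(WY)_j=\bar Y_j$, and including the $j$th observation changes this average by at most $Ct/n_j$. At most $N$ indices have $n_j=1$, and for these all the averages are bounded by $Ct$. Hence
\begin{equation}\label{replace}
\bigl|S(\beta)-|Y-WY|^2\bigr|\le Ct^2N,\qquad \sum_j\bigl[\hat g(X_j)-\{W(\hat\beta)Y\}_j\bigr]^2\le Ct^2N .
\end{equation}

\subsection*{Step 2. Uniform control of the noise}

Put $v(\beta)=(I-W)\gamma$ and $\Xi=t^2(N+r\log n)$, and condition on the $X_j$. The $e_j$ are independent, centered and bounded by $2t$. The Hanson--Wright inequality \cite[Theorem 1.1]{RV} states that, for a fixed matrix $\Sigma$ and $y>0$,
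\[
|e^T\Sigma e-E(e^T\Sigma e)|\le Ct^2\bigl(y^{1/2}\|\Sigma\|_{\rm F}+y\|\Sigma\|_{\rm op}\bigr)
\]
with probability at least $1-2e^{-y}$. Apply it with $\Sigma=W$, for which the mean is zero, and with $\Sigma=W^TW$, for which the mean is at most $Ct^2N$. Apply Hoeffding's inequality to $e^Tv$.

Since $\dim\cS\le2r$, the unit sphere of $\cS$ has, for any fixed $C'$, an $n^{-C'}$-net whose cardinality has logarithm $O(r\log n)$. Take $y$ to be a large multiple of $r\log n$, and use a union bound over the net and \eqref{norms}. With probability tending to 1,
\begin{equation}\label{noise}
|e^TWe|+|We|^2\le C\Xi,\qquad 2|e^Tv|\le\tfrac14|v|^2+C\Xi
\end{equation}
at every point of the net. For large $C'$, the Lipschitz bound in Step 1 extends \eqref{noise} to the whole sphere.

Now $|Y-WY|^2-|e|^2=|v-We|^2+2e^Tv-2e^TWe$. By \eqref{replace} and \eqref{noise}, uniformly on the sphere,
\[
\tfrac14|v(\beta)|^2-C\Xi\le S(\beta)-|e|^2\le3|v(\beta)|^2+C\Xi .
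\]
Since $WY-\gamma=We-v$, the definition of $\hat\beta$ gives, for every unit $\beta^*\in\cS$,
\begin{equation}\label{kor}
\sum_j\{\hat g(X_j)-g(X_j)\}^2\le C\{|v(\hat\beta)|^2+\Xi\}\le C\{|v(\beta^*)|^2+\Xi\}.
\end{equation}

\subsection*{Step 3. Bias and completion}

Let $\beta'$ be the orthogonal projection of $\beta^0$ onto $\cS$, and choose a unit $\beta^*\in\cS$ with $\beta'=\|\beta'\|\beta^*$. Put $d=\beta^0-\beta'$ and $\gamma_j'=g_1(\ip{\beta'}{X_j})+\mu$. Then $\|\beta'\|\le1$ and $\|d\|^2\le Cr^{-B}$. With $W=W(\beta^*)$, it follows from \eqref{norms} and \eqref{modulus} that
\begin{equation}\label{bias}
|v(\beta^*)|^2\le C\sum_j|\ip d{X_j}|^s+2|(I-W)\gamma'|^2 .
\end{equation}

Let $m_s=n^{-1}\sum_j\|X_j\|^s$, which is $O_p(1)$. For the original estimator, the sum in \eqref{bias} is at most $Cnm_sr^{-sB/2}$. For the modified estimator, $d$ is orthogonal to the first $r$ eigenfunctions of the operator \eqref{Gamma}, whose trace is $m_s$. Hence $\ip d{\hat\Gamma d}\le m_s\|d\|^2/r$, and H\"older's inequality gives
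\[
n^{-1}\sum_j|\ip d{X_j}|^s\le m_s^{1-s/2}\ip d{\hat\Gamma d}^{s/2}\le Cm_sr^{-s(1+B)/2}.
\]

In the last term of \eqref{bias}, the rows with $n_j=1$ contribute at most $CN$. Every other row of $W$ sums to 1 and is supported on indices $i$ with $|Z_i-Z_j|\le h$. For these $i$, the distance $|\ip{\beta^*}{X_i-X_j}|$ is at most $h$ when $\tau$ is the identity, and at most $h\cosh(|Z_j|+h)\le Ch(1+\|X_j\|)$ when $\tau=\arcsinh$. By \eqref{modulus}, such a row contributes at most $Ch^{2a}$ in the first case and $Ch^s(1+\|X_j\|)^s$ in the second.

Substituting in \eqref{kor} and dividing by $n$, we find that the average squared error is
\[
O_p\bigl[h^{2a}+r^{-sB/2}+n^{2\delta}\{(nh)^{-\eta/(1+\eta)}+n^{-1}r\log n\}\bigr]
\]
for the original estimator, and
\[
O_p\bigl[h^s+r^{-s(1+B)/2}+n^{2\delta}\{(nh)^{-1}+n^{-1}r\}\log n\bigr]
\]
for the modified estimator. Since $\delta>0$ is arbitrary, the theorem follows. \qed

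\end{document}
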